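\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Superrigid actions of simple groups]{Birationally superrigid actions of simple groups on cubics, quadrics and projective spaces}
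\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\subset\operatorname{GL}(V)$ be a primitive complex reflection group of rank at least five, and let $G$ be the associated simple group. We determine, in every dimension, when $\PP(V)$ or an invariant quadric or cubic in it is $G$-birationally superrigid. In particular, the Segre--Clebsch cubic with the action of $\Alt_n$ is superrigid if and only if $n\le 8$. We also prove that every faithful action on a smooth cubic fourfold of a finite simple group that does not embed into the plane Cremona group is superrigid.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\CC$. Let $G$ be a finite group. A \emph{$G$-Fano variety} is a Fano variety $X$ with terminal singularities and a faithful action of $G$ such that $\operatorname{rk}\operatorname{Cl}(X)^G=1$.

\begin{definition}
A $G$-Fano variety $X$ is \emph{$G$-birationally superrigid} if every equivariant birational map from $X$ to a $G$-Mori fibre space is an isomorphism.
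\end{definition}

Conjugacy classes of finite subgroups of the Cremona group $\Cr_N(\CC)$ correspond to rational $G$-Mori fibre spaces up to equivariant birational maps. A superrigid variety is the only such model of its class. The finite subgroups of $\Cr_2(\CC)$ were described by Dolgachev and Iskovskikh~\cite{DI}. The non-abelian simple ones are $\Alt_5$, $\Alt_6$ and $\PSL_2(7)$. The simple subgroups of $\Cr_3(\CC)$ were found by Prokhorov~\cite{Pr12}.

Much is known about rigidity in dimension three. Cheltsov and Shramov proved that the quadric threefold and the Segre cubic are $\Alt_6$-birationally superrigid~\cite{CS14}, and they classified the rigid actions on $\PP^3$ in~\cite{CS19}. Avilov~\cite{Av} listed the singular cubic threefolds that can be rigid, and showed that the Segre cubic is superrigid already for the standard subgroup $\Alt_5$. Cheltsov, Krylov and Ma'u completed the classification for cubic threefolds~\cite{CKM}. Few superrigid actions on rational varieties of higher dimension are known; see~\cite{CSZ} for toric varieties and~\cite{CMS} for projective spaces. We know of no earlier example that is a cubic or a quadric of dimension at least four, or a projective space of dimension at least five.

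The Segre cubic is defined by an invariant of a reflection group. We decide the superrigidity problem for the whole class of varieties of this kind. By Shephard and Todd~\cite{ST}, the primitive reflection groups $W\subset\operatorname{GL}(V)$ with $\dim V\ge5$ are those in the table below. The commutator subgroup $W'$ is perfect, has index $2$ and acts irreducibly. Its image $G$ in $\operatorname{PGL}(V)$ is simple.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$W$ & degrees of basic invariants & $G$\\ \hline
$\Sym_n$, $n\ge6$ & $2,3,\dots,n$ & $\Alt_n$\\
$W(K_5)$ & $4,6,10,12,18$ & $\PSp_4(3)$\\
$W(K_6)$ & $6,12,18,24,30,42$ & $\PSU_4(3)$\\
$W(E_6)$ & $2,5,6,8,9,12$ & $\PSp_4(3)$\\
$W(E_7)$ & $2,6,8,10,12,14,18$ & $\Sp_6(2)$\\
$W(E_8)$ & $2,8,12,14,18,20,24,30$ & $\Omega_8^+(2)$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $W$ and $G$ be as in the table. Let $X$ be either $\PP(V)$ or an invariant hypersurface of degree $2$ or $3$ in $\PP(V)$, and write $\OO_X(-K_X)=\OO_X(\iota)$. Let $a<b$ be the two smallest degrees of basic invariants that do not vanish identically on $X$. Then $X$ is $G$-birationally superrigid if and only if $\iota\le b$. This happens exactly for the following varieties:
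\begin{enumerate}
\item[1.] the cubic $\{\sum x_i=\sum x_i^3=0\}\subset\PP^{n-1}$ with $G=\Alt_n$ and $n=6,7,8$;
\item[2.] the quadric $\{\sum x_i=\sum x_i^2=0\}\subset\PP^{n-1}$ with $G=\Alt_n$ and $n=6,7$;
\item[3.] the quadrics $Q^4$, $Q^5$, $Q^6$ of types $E_6$, $E_7$, $E_8$;
\item[4.] the spaces $\PP^4$, $\PP^5$, $\PP^7$ of types $K_5$, $K_6$, $E_8$.
\end{enumerate}
\end{theorem}

The two cases with $n=6$ are proved in~\cite{CS14}, and we do not reprove them. The case of $\PP^4$ is, to our knowledge, due to Cheltsov, Mangolte and Shramov~\cite{CMS}; we include its short proof. For cubic fourfolds no reflections are needed.

\begin{theorem}\label{four}
Let $X$ be a smooth cubic fourfold, and let $G\subset\Aut(X)$ be a simple group that does not embed into $\Cr_2(\CC)$. Then $X$ is $G$-birationally superrigid.
\end{theorem}

There are three such pairs $(X,G)$, two with $G=\Alt_7$ and one with $G=\PSL_2(11)$; see~\cite{LZ}. These cubics are rational~\cite{BGM}. The cubic with $n=8$ is rational because it has a node. This gives the following.

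\begin{corollary}
There are embeddings
$$\Alt_7,\ \PSL_2(11),\ \PSp_4(3)\subset\Cr_4(\CC),\qquad \Alt_8,\ \Sp_6(2),\ \PSU_4(3)\subset\Cr_5(\CC),$$
$$\Omega_8^+(2)\subset\Cr_6(\CC),\qquad \Omega_8^+(2)\subset\Cr_7(\CC)$$
each of which has a unique equivariant Mori fibre space model. The group $\Cr_4(\CC)$ has at least three conjugacy classes of subgroups $\Alt_7$ with this property.
\end{corollary}

We do not obtain a classification of all rigid actions on cubic fourfolds. In particular, the groups $\Alt_5$, $\Alt_6$ and $\PSL_2(7)$ are not treated.

Our method has two sources. Cheltsov and Shramov~\cite{CS14} double a non-canonical boundary to make it non-log canonical, and then apply Nadel vanishing. Stibitz and Zhuang~\cite{SZ,Zh} apply Nadel vanishing on general linear sections. We combine these ideas and replace the factor $2$ by $k/(k-1)$, where $k$ is the codimension of the centre. The centre then lies in an invariant subvariety of very small degree, which can be excluded by invariant theory.

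Section~\ref{s:lin} contains this reduction and the necessity of the inequality $\iota\le b$. Sufficiency is proved in Section~\ref{s:sym} for symmetric groups and in Section~\ref{s:exc} for the exceptional groups. Theorem~\ref{four} is proved in Section~\ref{s:four}.

We use the following notation:
\begin{itemize}
\item $H$ is the class of a hyperplane section;
\item $X_s$ is a general linear section of codimension $s$ of a projective variety $X$;
\item a \emph{$G$-irreducible} subvariety is the $G$-orbit of an irreducible subvariety;
\item $f_d$ is the basic invariant of degree $d$, and $p_d=\sum x_i^d$.
\end{itemize}
Facts about subgroups and characters of simple groups are taken from~\cite{Atlas}.

\section{Superrigidity and singularities of linear systems}\label{s:lin}

\begin{theorem}[Noether--Fano criterion]\label{NF}
A $G$-Fano variety $X$ is $G$-birationally superrigid if and only if the pair $(X,\lambda\MM)$ is canonical for every $G$-invariant mobile linear system $\MM$ and every $\lambda\in\QQ$ with $\lambda\MM\sim_\QQ-K_X$.
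\end{theorem}

This is well known. For sufficiency see~\cite[Chapter~3]{CS16}. We recall why the condition is necessary. Suppose that the pair is not canonical, and take an equivariant log resolution $\widetilde X$. Then $K_{\widetilde X}+\lambda\widetilde\MM$ is equivalent to an exceptional divisor with a negative coefficient, so it is not pseudo-effective. The equivariant minimal model program for this terminal pair \cite{BCHM,Pr21} ends with a $G$-Mori fibre space $X'$ such that $K_{X'}+\lambda\MM'$ is negative on the fibres. Hence $X\dashrightarrow X'$ is not an isomorphism.

\begin{corollary}\label{nec}
In Theorem~\ref{main}, the variety $X$ is not $G$-birationally superrigid if $\iota>b$.
\end{corollary}

\begin{proof}
The basic invariants form a regular sequence. So $f_a^b$ and $f_b^a$ span an invariant mobile pencil $\MM\subset|abH|$, and $\lambda=\iota/(ab)$. The locus $f_a=f_b=0$ has codimension $2$ in $X$, and $X$ is smooth at its generic points. The multiplicity of $\lambda\MM$ along it is at least $\lambda a=\iota/b>1$. Thus the pair is not canonical.
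\end{proof}

\begin{lemma}\label{count}
Let $Y$ be a projective variety with terminal singularities. Let $B$ be a positive rational multiple of a linear system on $Y$, and let $t$ be an integer such that $tH-K_Y-B$ is ample. Then the $s$-dimensional irreducible components of the non-klt locus of $(Y,B)$ have total degree at most $h^0(Y_s,\OO(t+s))$.
\end{lemma}

\begin{proof}
Let $e$ be this total degree. The non-klt locus of $(Y_s,B|_{Y_s})$ is the intersection of $Y_s$ with the non-klt locus of $(Y,B)$, so it has $e$ isolated points. Let $\JJ$ be the multiplier ideal of $(Y_s,B|_{Y_s})$. By adjunction and Nadel vanishing~\cite[\S9.4]{La}, we have $H^1(Y_s,\JJ(t+s))=0$. Hence the $e$ points impose independent conditions on $H^0(Y_s,\OO(t+s))$.
\end{proof}

All remaining superrigidity statements are proved by contradiction, starting from the following situation.

\begin{assumption}\label{as}
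The variety $X$ is a projective space, a smooth quadric, or a cubic with at most nodes. It has dimension $N\ge4$ and degree $\delta$, and $-K_X\sim\iota H$. The boundary $D=\lambda\MM\sim_\QQ\iota H$ is given by a $G$-invariant mobile linear system, and $Z$ is an irreducible non-canonical centre of $(X,D)$.
\end{assumption}

Put $\beta_s=h^0\bigl(X_s,\OO(\lceil\iota/2\rceil+s)\bigr)$.

\begin{proposition}\label{small}
Under Assumption~\ref{as} there is a rational number $c<2$ such that $Z$ lies in a $G$-irreducible component $T$ of the non-klt locus of $(X,cD)$. The components of codimension $2$ of this locus have total degree less than $\delta\iota^2$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $T$ has codimension $2$, $\deg T<\delta\iota^2$ and $\mult_TD>1$;
\item[(ii)] $T$ has codimension $2$ and $\deg T<\frac9{16}\delta\iota^2$;
\item[(iii)] $T$ has dimension $s\le N-3$ and $\deg T\le\beta_s$.
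\end{enumerate}
If $T$ is a finite set of smooth points of $X$, then $|T|\le h^0\bigl(X,\OO(\lceil\iota/(N-1)\rceil)\bigr)$.
\end{proposition}

\begin{proof}
Let $E$ be a divisor over $X$ with centre $Z$ and $\ord_ED>A-1$, where $A$ is the log discrepancy of $E$ with respect to $X$. Put $k=3$ if $Z$ is a node, and $k=\operatorname{codim}Z$ otherwise. Then $A\ge k$, so $\ord_ED>\frac{k-1}{k}A$. Choose a rational $c<\frac k{k-1}$ with $\ord_E(cD)\ge A$. The non-klt locus of $(X,cD)$ is $G$-invariant and contains $Z$. It lies in the base locus of $\MM$, so it has codimension at least $2$. Let $T$ be a $G$-irreducible component of it containing $Z$.

Let $M_1,M_2\in\MM$ be general. By Corti's inequality~\cite[Theorem~3.1]{Co}, every non-klt component of codimension $2$ occurs in the cycle $M_1\cdot M_2$ with coefficient at least $4/(c\lambda)^2$. So these components have total degree at most $c^2\delta\iota^2/4<\delta\iota^2$.

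If $k=2$, then $T$ is the orbit of $Z$. Here non-canonicity means that $\mult_ZD>1$, so (i) holds. If $k\ge3$, then $c<3/2$, which gives (ii) when $T$ has codimension $2$. Finally, $K_X+cD\sim_\QQ(c-1)\iota H$ and $(c-1)\iota<\iota/(k-1)$. So Lemma~\ref{count} applies with $t=\lceil\iota/(k-1)\rceil$. This gives (iii) and, for $k=N$, the last assertion.
\end{proof}

We will use the following values.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
$X$ & $\iota$ & $\delta\iota^2$ & $\beta_0,\dots,\beta_{N-3}$\\ \hline
cubic fourfold & 3 & 27 & $21,34$\\
cubic fivefold & 4 & 48 & $28,55,65$\\
$Q^4$ & 4 & 32 & $20,30$\\
$Q^5$ & 5 & 50 & $77,105,91$\\
$Q^6$ & 6 & 72 & $112,182,196,140$\\
$\PP^4$ & 5 & 25 & $35,35$\\
$\PP^5$ & 6 & 36 & $56,70,56$\\
$\PP^7$ & 8 & 64 & $330,462,462,330,165$\\ \hline
\end{tabular}
\end{center}

Invariant subvarieties of such small degree do sometimes exist. Most of them lie in the invariant divisor of lowest degree, and there the next lemma applies.

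\begin{lemma}\label{divisor}
Under Assumption~\ref{as}, let $Y\in|aH|$ be smooth and $G$-invariant. Suppose that
\begin{enumerate}
\item every non-zero effective $G$-invariant divisor on $Y$ is equivalent to $eH$ with $e\ge\iota$;
\item every $G$-irreducible subvariety of $Y$ of dimension $s\le N-3$ has degree greater than $\gamma_s=h^0(Y_s,\OO(a+s))$.
\end{enumerate}
Then $Z\not\subset Y$.
\end{lemma}

\begin{proof}
If $Z\subset Y$, then $(X,Y+D)$ is not log canonical along $Z$. By inversion of adjunction, $(Y,D|_Y)$ is not log canonical. So $(Y,B)$ is not klt for $B=c'D|_Y$ with some rational $c'<1$. A divisorial $G$-irreducible component of its non-klt locus has coefficient at least $1$ in $B\sim_\QQ c'\iota H$, contrary to (1). The divisor $aH-K_Y-B\sim_\QQ(1-c')\iota H$ is ample. So Lemma~\ref{count} and (2) exclude all other components.
\end{proof}

\section{Segre--Clebsch cubics and symmetric quadrics}\label{s:sym}

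In this section $G=\Alt_n$ with $n=7$ or $8$. Put
$$F_j=\{p_1=\dots=p_j=0\}\subset\PP^{n-1}.$$
By Vandermonde's determinant, the coordinates of a point of $F_j$ take at least $j+1$ distinct non-zero values. Hence $F_j$ is a smooth complete intersection of dimension $n-1-j$ and degree $j!$. It is irreducible if its dimension is positive.

\begin{lemma}\label{orbits}
For $n=7$, the stabilizer in $G$ of a point of $F_3$ has order $12$ or at most $7$. The stabilizer of a point of $F_4$ has order $7$ or at most $5$.

For $n=8$, the stabilizers of points of $F_3$, $F_4$, $F_5$ have order at most $60$, $15$, $7$ respectively.
\end{lemma}

\begin{proof}
Suppose that the point has $z$ zero coordinates and that its non-zero values have multiplicities $m_1,\dots,m_l$. We say that it has type $(z;m_1,\dots,m_l)$. Its stabilizer in $\Sym_n$ is an extension of a cyclic group of scalars by $\Sym_z\times\prod\Sym_{m_i}$. The scalars permute the non-zero values freely and preserve their multiplicities. We go through the types with $l\ge4$, noting that transpositions, $6$-cycles and $8$-cycles are odd.

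For $n=7$, a stabilizer in $G$ of order greater than $5$ is possible only for the types
$$(3;1^4),\quad(0;4,1^3),\quad(0;3,2,1^2),\quad(0;1^7),$$
and its order is then $6$ or $12$, $12$, $6$, $7$ respectively. Only the last type has $l\ge5$.

For $n=8$, the largest possible orders are $60$ for $l=4$, $15$ for $l=5$, and $7$ for $l\ge6$. They correspond to the types $(0;5,1^3)$, $(3;1^5)$ and $(1;1^7)$.
\end{proof}

\begin{lemma}\label{F3}
Let $m_j(s)$ be the least degree of a $G$-irreducible subvariety of $F_j$ of dimension $s$.
\begin{enumerate}
\item If $n=7$, then $m_3(0)\ge210$ and $m_3(1)\ge94$.
\item If $n=8$, then $m_3(0)\ge336$, $m_3(1)\ge336$ and $m_3(2)\ge96$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $G$-irreducible subvariety of $F_j$ either lies in $F_{j+1}$ or meets it properly. So for $s\ge1$ we have
$$m_j(s)\ge\min\Bigl\{m_{j+1}(s),\ \frac{m_{j+1}(s-1)}{j+1}\Bigr\}.$$

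Let $n=8$. Lemma~\ref{orbits} gives $m_3(0)\ge336$, $m_4(0)\ge1344$ and $m_6(0)\ge m_5(0)\ge2880$. Also $m_6(1)=720$ and $m_5(2)=120$. The inequality gives in turn
$$m_5(1)\ge480,\quad m_4(1)\ge480,\quad m_3(1)\ge336,\quad m_4(2)\ge96,\quad m_3(2)\ge96.$$

Let $n=7$. By Lemma~\ref{orbits}, a non-zero effective invariant $0$-cycle on $F_3$ has degree $210$, $360$, $420$, $504$, or at least $570$. On $F_4$ it has degree $360$ or at least $504$. Suppose that $C\subset F_3$ is a $G$-irreducible curve of degree $d\le93$.

If $C\subset F_4$, then $C\ne F_5$, since $\deg F_5=120$. Intersecting with $p_5=0$ we get $5d=360$. Then $6d=432$ is not an admissible degree, so $p_6$ vanishes on $C$. If $C\not\subset F_4$, then $4d=360$. Neither $5d=450$ nor $6d=540$ is admissible, so $p_5$ and $p_6$ vanish on $C$.

Thus $C$ lies in $F_4\cap\{p_6=0\}$ or in $F_3\cap\{p_5=p_6=0\}$. By Newton's identities, these curves parametrize the ordered roots of the trinomials $u^7+\xi u^k+\eta$ with $k=2$ and $k=3$ respectively. The general trinomial is separable. Its Galois group over $\CC(\xi,\eta)$ is transitive of prime degree and contains a transposition, so it is $\Sym_7$. Hence the two curves are reduced and irreducible, of degrees $144$ and $180$. This contradicts $d\le93$.
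\end{proof}

\begin{proposition}\label{sym}
The cubics $\{p_1=p_3=0\}$ with $n=7,8$ and the quadric $\{p_1=p_2=0\}$ with $n=7$ are $\Alt_n$-birationally superrigid.
\end{proposition}

\begin{proof}
The cubic with $n=8$ has $35$ nodes, which form the orbit of $(1:1:1:1:-1:-1:-1:-1)$. The other two varieties are smooth. Suppose that Assumption~\ref{as} holds.

We apply Lemma~\ref{divisor} to $Y=F_3$. Here $a=2$ for the cubics and $a=3$ for the quadric. By the Lefschetz theorem, and since $G$ is perfect, an invariant divisor on $F_3$ is cut out by an $\Alt_n$-invariant form. Such forms of degree at most $3$ vanish on $F_3$, so $e\ge4\ge\iota$. All the numbers $\gamma_s$ are at most $50$, so condition (2) follows from Lemma~\ref{F3}. Hence $Z\not\subset F_3$.

Take $T\supset Z$ as in Proposition~\ref{small}. If $\dim T=s>0$, then $T\cap F_3$ has dimension $s-1$, so $a\deg T\ge m_3(s-1)$. On the other hand, the table gives the following upper bounds for $a\deg T$:
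\begin{itemize}
\item $68$ and $52$ for $s=1,2$ on the cubic fourfold;
\item $90$ and $93$ for $s=1,2$ on the quadric;
\item $110$, $130$ and $94$ for $s=1,2,3$ on the cubic fivefold.
\end{itemize}
All of them contradict Lemma~\ref{F3}.

So $T$ is an orbit of at most $28$ points, and these points are smooth. For the cubics, the last assertion of Proposition~\ref{small} gives $|T|\le h^0(X,\OO(1))=n-1$. This is impossible, because $\Alt_n$ has no fixed points and no proper subgroups of index less than $n$. For the quadric we have $|T|\le20$, so the stabilizer of a point of $T$ is $\Alt_6$ or $\PSL_2(7)$. The group $\Alt_6$ fixes only the point $(1:\dots:1:-6)$, which is not on the quadric. The group $\PSL_2(7)$ acts irreducibly on $V$. This is a contradiction.
\end{proof}

\section{Exceptional reflection groups}\label{s:exc}

In this section $W$ is of type $K_5$, $K_6$, $E_6$, $E_7$ or $E_8$, and $\operatorname{codim}$ means codimension in $\PP(V)$. We bound the degrees of irreducible and of reducible invariant subvarieties separately.

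\begin{lemma}\label{irr}
Let $T\subset\PP(V)$ be irreducible and $G$-invariant, with affine cone $\widehat T$. Choose a maximal set of basic invariants that are algebraically independent on $\widehat T$. Let $e_1,\dots,e_k$ be the degrees of the remaining ones. Then $k=\operatorname{codim}T$ and
$$\deg T\ge\tfrac12\,e_1\cdots e_k.$$
If $T$ is $W$-invariant, then $\deg T\ge e_1\cdots e_k$.
\end{lemma}

\begin{proof}
The map $V\to V/W$ is finite, so the chosen set has $\dim\widehat T$ elements. The cone $\widehat T$ spans $V$, so its general point has trivial stabilizer in $W$. Hence a general fibre of the chosen invariants on $\widehat T$ is finite and has at least $|W'|$ points. It has at least $|W|$ points if $T$ is $W$-invariant. By B\'ezout's theorem, the number of points is at most $\deg T$ times the product of the chosen degrees. It remains to recall that $|W|$ is the product of all the degrees.
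\end{proof}

For the types $K_5$ and $E_7$ we have $W=W'\times\{\pm1\}$, so $T$ is always $W$-invariant. For $E_6$ and $E_8$, we identify $V/W$ with the base of the miniversal deformation of $x^3+y^4$ or $x^3+y^5$, and take its coefficients as basic invariants~\cite{Sl}. The coefficients of $x$, $y$ and $1$ are the three invariants of largest degree. The discriminant of the deformation is $\Delta^2$, where $\Delta$ is the product of the equations of the mirrors.

\begin{lemma}\label{cyl}
Let $W$ be of type $E_6$ or $E_8$, and let $T$ be as in Lemma~\ref{irr}. Suppose that the image $\overline T$ of $\widehat T$ in $V/W$ is a cylinder in the direction of the three invariants of largest degree. Then $T$ is $W$-invariant.
\end{lemma}

\begin{proof}
Otherwise $\widehat T/W'\to\overline T$ is birational. Since $\Delta$ is $W'$-invariant, the discriminant is then a square in $\CC(\overline T)$. However, for any values of the other coefficients, a general choice of the coefficients of $x$ and $y$ gives a Morse function. Its critical values are distinct, because their derivatives with respect to these two coefficients are the coordinates of the critical points. So on $\overline T$ the discriminant is a polynomial in the constant term with simple roots, and it is not a square.
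\end{proof}

\begin{corollary}\label{irrdeg}
An irreducible $G$-invariant subvariety $T\subset X$ satisfies the following lower bounds for its degree.
\begin{center}
{\rm
\begin{tabular}{|l|c|c|}
\hline
$X$ & codimension $2$ in $X$ & higher codimension\\ \hline
$\PP^4$ & $24$ & $240$\\
$\PP^5$ & $36$ & $648$\\
$Q^4$ & $40$ & $240$\\
$Q^5$ & $96$ & $960$\\
$Q^6$ & $96$ & $1344$\\
$\PP^7$, $T\not\subset Q^6$ & $72$ & $672$\\ \hline
\end{tabular}}
\end{center}
In $\PP^4$, such a surface of degree $24$ lies in the quartic $f_4=0$.
\end{corollary}

\begin{proof}
In Lemma~\ref{irr}, we may include in the chosen set any given basic invariant that does not vanish on $T$. This gives the last assertion and all entries of the table except $40$ and $72$.

Let $T$ be a surface in $Q^4$. If $f_5$ or $f_6$ does not vanish on $T$, then $\deg T\ge\frac12\cdot2\cdot5\cdot8=40$. Otherwise Lemma~\ref{cyl} applies, and $\deg T\ge60$.

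Let $T\not\subset Q^6$ have codimension $2$ in $\PP^7$. Suppose that $f_2,f_8,f_{12},f_{14}$ generate a field of transcendence degree at least $3$ on $\widehat T$. Then we can choose $f_2$ and two more of them, so $\deg T\ge\frac12\cdot8\cdot18=72$. Otherwise the six-dimensional variety $\overline T$ is a cylinder in the direction of the other four invariants. Then Lemma~\ref{cyl} applies, and $\deg T\ge8\cdot12$.
\end{proof}

\begin{lemma}\label{red}
Let $T\subset\PP(V)$ be $G$-irreducible with $r>1$ irreducible components. Define $\mu$ and $R$ by the following table.
\begin{center}
{\rm
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $K_5$ & $K_6$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$\mu$ & $27$ & $112$ & $27$ & $28$ & $120$\\
$R$ & $35$ & $70$ & $35$ & $105$ & $462$\\ \hline
\end{tabular}}
\end{center}
Then $r\ge\mu$. If $r\le R$, then either $\deg T\ge\mu\operatorname{codim}T$, or $W$ is of type $E$ and $T$ is a finite set disjoint from the invariant quadric.
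\end{lemma}

\begin{proof}
The number $\mu$ is the least index of a proper subgroup of $G$. The proper subgroups of index at most $R$, with the decomposition of $V$ under their preimages in $W'$, are as follows:
\begin{itemize}
\item $K_5$: the group $2^4{:}\Alt_5$, which is irreducible;
\item $K_6$: none;
\item $E_6$: the group $2^4{:}\Alt_5$, with $V=1+5$;
\item $E_7$: the groups $\PSp_4(3)$, $\PSp_4(3){:}2$ and $2^5{:}\Sym_6$, with $V=1+6$, and the irreducible groups $\Alt_8$ and $\Sym_8$;
\item $E_8$: three classes of subgroups $\Sp_6(2)$ and three classes of subgroups $2^6{:}\Alt_8$. The stabilizer of a root line has $V=1+7$, and the other five classes are irreducible.
\end{itemize}
The one-dimensional summands are real, so they are not isotropic. The linear span of a component of $T$ is invariant under the stabilizer of that component. So the component either is a point off the quadric or spans at least a hyperplane. In the second case its degree is at least $\operatorname{codim}T$.
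\end{proof}

\begin{proposition}\label{exc}
The six varieties in parts $3$ and $4$ of Theorem~\ref{main} are $G$-birationally superrigid.
\end{proposition}

\begin{proof}
Suppose that Assumption~\ref{as} holds, and take $T$ as in Proposition~\ref{small}. Note that $\deg T\le R$ in every case.

Assume first that $T$ is reducible. For each $X$ and each dimension of $T$, the number $\mu\operatorname{codim}T$ exceeds the bound of Proposition~\ref{small}. For instance, on $Q^5$ it equals $84$, $112$, $140$, $168$ for $\dim T=3,2,1,0$. On $\PP^7$ it equals $240$ for $\dim T=5$, equals $360$ for $\dim T=4$, and is at least $480$ otherwise. By Lemma~\ref{red}, we must have $X=\PP^7$, and $T$ consists of at least $120$ points. But the last assertion of Proposition~\ref{small} gives $|T|\le h^0(\PP^7,\OO(2))=36$.

So $T$ is irreducible. For $\PP^5$, $Q^4$, $Q^5$ and $Q^6$ this contradicts Corollary~\ref{irrdeg}.

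For $X=\PP^4$, the corollary leaves only case (i), with $T$ a surface of degree $24$ in the quartic $f_4=0$. The restriction of $D$ to this quartic has degree $20$. So $\mult_TD\le20/24$, a contradiction.

For $X=\PP^7$, the corollary shows that $Z\subset T\subset Q^6$. We check that Lemma~\ref{divisor} applies to $Y=Q^6$, which gives a contradiction. An invariant divisor on $Q^6$ is cut out by a $W'$-invariant form. Such forms of degree less than $8$ are multiples of powers of $f_2$, so condition (1) holds. The numbers $\gamma_0,\dots,\gamma_4$ are $35$, $77$, $105$, $91$, $49$. So condition (2) follows from Corollary~\ref{irrdeg} and Lemma~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\iota=\dim V$ for $X=\PP(V)$, and $\iota=\dim V-\deg X$ for a hypersurface. The table of degrees shows that $\iota\le b$ holds exactly in the listed cases. Superrigidity in these cases follows from~\cite{CS14} for $n=6$, and from Propositions~\ref{sym} and~\ref{exc} otherwise. The converse is Corollary~\ref{nec}.
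\end{proof}

\section{Cubic fourfolds}\label{s:four}

Let $X=\{F=0\}\subset\PP(V)$ and $G$ be as in Theorem~\ref{four}. The group $G$ is perfect, so it acts symplectically. By the classification of Laza and Zheng~\cite{LZ}, it is $\Alt_7$ or $\PSL_2(11)$. It lifts to a perfect group $\widetilde G\subset\operatorname{SL}(V)$, which preserves $F$. So the scalars in $\widetilde G$ are cube roots of unity. The character tables leave three possibilities:
\begin{enumerate}
\item[(a)] $\widetilde G=\Alt_7$, and $X=\{p_1=p_3=0\}$;
\item[(b)] $\widetilde G=\PSL_2(11)$, $V=1+5$, and
$$F=x_0^3+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1;$$
\item[(c)] $\widetilde G=3.\Alt_7$, and $V$ is irreducible.
\end{enumerate}
Case (a) is covered by Proposition~\ref{sym}.

In case (c), the character of $V$ takes the values $6,2,0,0,0,1,2,-1,-1$ on suitable lifts of the classes $1A,2A,3A,3B,4A,5A,6A,7A,7B$. Hence the character of $\operatorname{Sym}^3V^*$ takes the values $56,8,2,2,0,1,2,0,0$. Its irreducible summands have dimensions $1,6,14,14,21$. So
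\begin{equation}\label{dec}
H^0(X,\OO(3))=6+14+14'+21.
\end{equation}

\begin{lemma}\label{three}
In cases {\rm(b)} and {\rm(c)}, the degree of every $G$-invariant $2$-cycle on $X$ is divisible by $3$.
\end{lemma}

\begin{proof}
By Griffiths' residue theorem, $H^{2,2}_{\mathrm{prim}}(X)$ is equivariantly isomorphic to the degree $3$ part of the Jacobian ring of $F$. The invariant cubic forms are spanned by $F$ and $x_0^3$ in case (b), and by $F$ in case (c). They lie in the Jacobian ideal. So the class of an invariant $2$-cycle is $qH^2$ with $q\in\QQ$. Its self-intersection $3q^2$ is an integer, so $q$ is an integer. The degree equals $3q$.
\end{proof}

\begin{proposition}\label{klein}
In case {\rm(b)} the cubic $X$ is $G$-birationally superrigid.
\end{proposition}

\begin{proof}
Let $Y=X\cap\{x_0=0\}$ be the Klein cubic threefold. The proper subgroups of $G$ of index less than $55$ are $\Alt_5$ and $11{:}5$, of index $11$ and $12$. They act irreducibly on the five-dimensional summand of $V$. Hence every orbit on $X$ has at least $55$ points. For the same reason these subgroups preserve no line or conic in $Y$. So a $G$-irreducible curve $C\subset Y$ of degree at most $24$ is irreducible.

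The elements of $G$ have orders $1,2,3,5,6,11$. By the Riemann--Hurwitz formula, the normalization of such a curve $C$ has genus $g\ge26$. By Castelnuovo's bound, a non-degenerate curve of degree at most $12$ in $\PP^4$ has genus at most $15$. So $\deg C>12$.

We claim that $d=\deg C$ is not divisible by $3$. The pull-back of $\OO(1)$ to the normalization is $G$-linearized, so it has an invariant rational section. Hence $d$ is an integer combination of lengths of orbits on the normalization. These lengths lie in $\{660,330,220,132,110,60\}$, so $d$ is even. If $3$ divides $d$, then $d=18$ or $24$. This is prime to $5$ and to $11$, so stabilizers of both orders $5$ and $11$ occur. Then
$$2g-2\ge660\Bigl(1-\frac12-\frac15-\frac1{11}\Bigr)=138,$$
so $g\ge70$. By~\cite[Theorem~3.15]{Ha}, a non-degenerate irreducible curve in $\PP^4$ with $9\le d\le24$ and genus greater than $61$ lies on an irreducible surface of degree $3$. This surface is rational. It is unique, because $d>9$. So $G$ acts faithfully on a rational surface, which is impossible. This proves the claim.

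Now suppose that Assumption~\ref{as} holds. There are no invariant forms of degree $1$ or $2$ on $Y$, and $\gamma_0=5$, $\gamma_1=10$. So $Z\not\subset Y$ by Lemma~\ref{divisor}. Take $T\supset Z$ as in Proposition~\ref{small}. If $\dim T\le1$, then $T$ or $T\cap Y$ is a non-empty invariant set of at most $34$ points, which is impossible. So $T$ is a surface of degree at most $26$. By Lemma~\ref{three}, the invariant $1$-cycle $T\cdot Y$ has degree at most $24$, and this degree is divisible by $3$. Each of its $G$-irreducible components has degree greater than $12$. So it is a reduced irreducible curve, contrary to the claim.
\end{proof}

\begin{proposition}\label{cover}
In case {\rm(c)} the cubic $X$ is $G$-birationally superrigid.
\end{proposition}

\begin{proof}
The proper subgroups of $\Alt_7$ of index at most $34$ are $\Alt_6$, $\PSL_2(7)$ and $\Sym_5$, of index $7$, $15$ and $21$. The character shows that $V$ is irreducible under the preimages of the first two. Under $\Alt_5\subset\Sym_5$ we have $V=1+5$. The fixed point of $\Alt_5$ does not lie on $X$, since its tangent hyperplane would be an invariant hyperplane through it. Hence every orbit on $X$ has at least $35$ points.

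Consider a $G$-irreducible curve or surface with $7$, $15$ or $21$ components. Each component spans $\PP^5$ in the first two cases, and at least a hyperplane in the third. So a reducible $G$-irreducible curve has degree at least $35$, and a reducible $G$-irreducible surface has degree at least $28$. A smooth curve with a faithful action of $\Alt_7$ has genus at least $136$ by~\cite{Con}. Castelnuovo's bound for degree $34$ in $\PP^5$ is $120$. So there are no invariant curves of degree at most $34$.

Suppose that Assumption~\ref{as} holds, and take $c$ and $T$ as in Proposition~\ref{small}. By what we have shown, $T$ is an irreducible surface. It spans $\PP^5$. Let $L\subset X$ be the subscheme defined by the multiplier ideal $\JJ$ of $(X,cD)$. It is $G$-invariant, has dimension $2$ and contains $T$. Put $P(t)=\chi(\OO_L(t))$.

Since $c<2$, Nadel vanishing gives $H^i(X,\JJ(3))=0$ for all $i>0$. So $P(3)=h^0(\OO_L(3))$, and $H^0(\OO_L(3))$ is a quotient of the representation~\eqref{dec}. The finite set $T_2$ spans a $\PP^3$, so it imposes at least $4$ conditions on forms of any positive degree. Hence the curve $T_1$ imposes at least $1+4j$ conditions on forms of degree $j$. Hence $T$ imposes at least $1+5+9+13=28$ conditions on cubics. It follows that
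$$P(3)\in\{28,34,35,41,49,55\}.$$
None of these numbers is divisible by $3$.

On the other hand, the centre of $\widetilde G$ acts on $H^i(\OO_L(t))$ by a non-trivial character when $t=1,2$. Since $\widetilde G$ is perfect, these representations have trivial determinant, so their dimensions are divisible by $3$. Thus $P(1)\equiv P(2)\equiv0\pmod3$. The polynomial $2P(t)$ has integer coefficients. Its coefficient of $t^2$ is the degree of the $2$-cycle of $L$, which is divisible by $3$ by Lemma~\ref{three}. So modulo $3$ the polynomial $2P(t)$ has degree at most one and has two roots. Hence it vanishes identically, and $3$ divides $P(3)$. This is a contradiction.
\end{proof}

Propositions~\ref{sym}, \ref{klein} and~\ref{cover} prove Theorem~\ref{four}.

\begin{thebibliography}{99}

\bibitem{Av} A.~Avilov, \emph{Automorphisms of singular three-dimensional cubic hypersurfaces}, Eur. J. Math. \textbf{4} (2018).

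\bibitem{BGM} S.~Billi, A.~Grossi, L.~Marquand, \emph{Cubic fourfolds with a symplectic automorphism of prime order}, preprint, 2025.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{CKM} I.~Cheltsov, I.~Krylov, S.~Ma'u, \emph{$G$-birationally rigid cubic threefolds}, arXiv:2604.20426.

\bibitem{CMS} I.~Cheltsov, F.~Mangolte, C.~Shramov, \emph{On $G$-birational rigidity of projective spaces}, arXiv:2604.20427.

\bibitem{CSZ} I.~Cheltsov, A.~Sarikyan, Z.~Zhuang, \emph{Birational rigidity and alpha invariants of Fano varieties}, preprint, 2023.

\bibitem{CS14} I.~Cheltsov, C.~Shramov, \emph{Five embeddings of one simple group into the space Cremona group}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{CS16} I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

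\bibitem{CS19} I.~Cheltsov, C.~Shramov, \emph{Finite collineation groups and birational rigidity}, Selecta Math. \textbf{25} (2019).

\bibitem{Con} M.~Conder, \emph{The symmetric genus of alternating and symmetric groups}, J. Combin. Theory Ser. B \textbf{39} (1985).

\bibitem{Atlas} J.~Conway, R.~Curtis, S.~Norton, R.~Parker, R.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{Co} A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit birational geometry of $3$-folds, Cambridge University Press, 2000.

\bibitem{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Progr. Math. \textbf{269}, Birkh\"auser, 2009.

\bibitem{Ha} J.~Harris, with the collaboration of D.~Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

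\bibitem{LZ} R.~Laza, Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022).

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Pr12} Yu.~Prokhorov, \emph{Simple finite subgroups of the Cremona group of rank $3$}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem{Pr21} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021).

\bibitem{ST} G.~Shephard, J.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954).

\bibitem{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem{SZ} C.~Stibitz, Z.~Zhuang, \emph{K-stability of birationally superrigid Fano varieties}, Compos. Math. \textbf{155} (2019).

\bibitem{Zh} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index $1$}, Duke Math. J. \textbf{169} (2020).

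\end{thebibliography}
\end{document}
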